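\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Dbcoh}{\mathbf{D}^b_{\mathrm{coh}}(\cD_X)}
\newcommand{\RHom}{R\underline{\operatorname{Hom}}}
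\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\logdim}{log\,dim}

\title{Duality for logarithmic D-modules via the Artin--Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, and a correction, of the theorem of Koppensteiner and Talpo that characterizes holonomic logarithmic D-modules by the log perversity of their duals.
With holonomicity as originally defined, the ``only if'' directions of the theorem hold, but the ``if'' directions fail for the module generated by $e^{-1/x}$.
All directions hold, on every smooth idealized log scheme, if one restricts the module rather than its characteristic variety to the log strata.
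The proof rests on one formula for local cohomology, which follows from the Artin--Rees lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth log scheme $X$, such as a toric variety or a smooth variety with a normal crossings divisor, carries a sheaf $\cD_X$ of logarithmic differential operators.
Koppensteiner and Talpo \cite{KT} developed the theory of holonomic $\cD_X$-modules, with a view to a logarithmic Riemann--Hilbert correspondence.

On an ordinary smooth variety a coherent D-module is holonomic exactly when its dual is again a module.
On a log scheme the dual $\DD\cF$ of a holonomic module can have higher cohomology along the boundary.
The main theorem of \cite{KT}, Theorem~4.6, accounts for this by a \emph{log perverse} t-structure.
It states that a coherent module is holonomic if and only if its dual is log perverse, and that a coherent log perverse complex is holonomic if and only if its dual is a module.
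The purpose of this paper is to give a simpler proof.
The statement first has to be corrected, as we now explain.

\subsection*{Holonomicity and duality}

Let $n=\logdim X$, let $Z_m\subseteq X$ be the locus where the log structure has rank at least $m$, and let $\cI_m$ be its reduced ideal.
A coherent module $\cF$ is \emph{holonomic} in the sense of \cite[Definition~3.22]{KT} if
\begin{equation}\label{eq:hol}
  \dim \Ch(\cF)|_{Z_m}\le n-m \quad\text{for all } m.
\end{equation}
We call it \emph{stratumwise holonomic} if
\begin{equation}\label{eq:shol}
  \dim \Ch(\cF/\cI_m\cF)\le n-m \quad\text{for all } m.
\end{equation}
A complex has either property if its cohomology modules do.
Since $\cF/\cI_m\cF$ is a quotient of $\cF$ supported on $Z_m$, we have $\Ch(\cF/\cI_m\cF)\subseteq\Ch(\cF)|_{Z_m}$.
Thus \eqref{eq:hol} implies \eqref{eq:shol}.

According to \cite[Lemma~3.17(i)]{KT} this inclusion is an equality, which would make the two conditions the same.
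But take the affine line with log structure at the origin, and $\cF=\kk[x,x^{-1}]e^{-1/x}$.
This module is coherent and $\cF/x\cF=0$, while $\Ch(\cF)$ contains the whole fiber over the origin.
So $\cF$ is not holonomic.
Yet $\cF$ and $\DD\cF$ are both modules and both log perverse (Example~\ref{ex:counter}).
Hence the two ``if'' directions of \cite[Theorem~4.6]{KT} are false with definition \eqref{eq:hol}.
We prove the following, in the full generality of \cite{KT} (Theorem~\ref{thm:main}).

\begin{Thm*}
A coherent $\cD_X$-module is stratumwise holonomic if and only if its dual is log perverse.
A coherent log perverse complex is stratumwise holonomic if and only if its dual is a module.
\end{Thm*}

This contains the two ``only if'' directions of \cite[Theorem~4.6]{KT} as they are printed.
It also shows that the correction is forced: the modules satisfying \eqref{eq:shol} are the only class for which the first equivalence can hold.

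The proof is based on the formula
\begin{equation}\label{eq:formula}
  H^j_{Z_m}(\DD\cF)\cong\varinjlim_a H^j\bigl(\DD(\cF/\cI_m^a\cF)\bigr).
\end{equation}
The characteristic varieties of the modules $\cF/\cI_m^a\cF$ all have the same dimension $d$.
Their duals therefore all begin in degree $n-d$, and the transition maps are injective in that degree.
So the local cohomology of $\DD\cF$ begins in degree $n-d$ as well, and this turns \eqref{eq:shol} into the depth condition in the definition of log perversity.

The only earlier argument we know is that of \cite{KT}, which is modelled on work of Kashiwara \cite{Ka}.
It follows characteristic varieties through the derived restriction to $Z_m$, which can be unbounded when $X$ is singular.
It requires a duality between derived tensor products and derived homomorphisms over $\cO_X$, a spectral sequence, a comparison of filtered and graded $\Ext$ modules, and a computation of global dimensions.
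None of these steps is needed here, and we use no lemma of \cite{KT}.
Like that paper, we take the general properties of the duality functor from Yekutieli and Zhang.
These do not involve the log structure.
We do keep two short steps of \cite{KT}: the deduction of the support condition from a Bernstein inequality (Lemmas~4.7 and~4.8 there), and the degree estimate of Lemma~4.11 there.

Our tools also have precedents.
The Artin--Rees property and its consequence for injective hulls are classical in ring theory \cite[\S4.2]{MR}, and Wu \cite{Wu} has proved an Artin--Rees theorem for log D-modules in the normal crossings case.
Formula \eqref{eq:formula} is an analogue of Deligne's formula for coherent sheaves \cite{De}; see \cite[Proposition~5.2]{YZ1} for a related noncommutative local duality.
Twisting by monomials is used in \cite{Xi,Wu}.
It is known that irregular connections have log characteristic cycles with components over the boundary \cite{Xi}, but we have not seen the conflict with \cite{KT} pointed out.

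\subsection*{Outline of the paper}

Section~\ref{sec:prelim} recalls the local form of $\cD_X$ and the properties of duality.
In Section~\ref{sec:modules} we prove \eqref{eq:formula} and a Bernstein inequality.
Section~\ref{sec:perverse} contains the counterexample and the proof of the theorem.

\subsection*{Notations and assumptions}

As in \cite{KT}, the field $\kk$ is algebraically closed of characteristic $0$, and $X$ is a connected, separated, smooth idealized log scheme of finite type over $\kk$.
The underlying scheme may be singular or non-reduced.
The number $n=\logdim X$ is the rank of the log cotangent bundle.
For $m\in\mathbb Z$, the closed set $Z_m$ consists of the points where $\overline M_X^{\gp}$ has rank at least $m$.
In the notation of \cite{KT} it is $X^{m-r_X}$, so our indexing absorbs the generic rank $r_X$.
Modules are left modules, and $H^j_Z=H^jR\Gamma_Z$ denotes the local cohomology sheaves.
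We set $\dim\emptyset=-\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Charts and monomials}\label{sec:charts}

By the definition of smoothness, $X$ has a finite \'etale cover by affine schemes $U=\Spec B$ with strict \'etale maps to $\Spec\kk[P]/\langle K\rangle$.
Here $P$ is a fine saturated monoid with $P^\gp$ of rank $n$, and $K\subseteq P$ is an ideal.
We call such a $U$ a \emph{chart}, and the functions $t^p\in B$, for $p\in P$, \emph{monomials}.
At a point $u\in U$ the set $\{p: t^p(u)\neq0\}$ is a face of $P$.
If this face has rank $s$, the log structure has rank $n-s$ at $u$.
Thus $Z_m$ is the preimage of a union of orbit closures, and $\cI_m$ is generated on $U$ by monomials.

Put $\mathfrak t=\Hom(P^\gp,\kk)$.
The ring $A=\Gamma(U,\cD_U)$ is $B\otimes_\kk\Sym\mathfrak t$ as a left $B$-module.
The elements $\theta\in\mathfrak t$ commute with each other, and $[\theta,-]$ is the derivation of $B$ with
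\[
  [\theta,t^p]=\theta(p)\,t^p .
\]
For the order filtration, $\gr A$ is the commutative ring $B\otimes_\kk\Sym\mathfrak t$.

Let $\sigma_p$ be the automorphism of $A$ that fixes $B$ and sends $\theta$ to $\theta+\theta(p)$.
Then $Qt^p=t^p\sigma_p(Q)$ for all $Q\in A$.
In particular $\cI_m\cD_X=\cD_X\cI_m$, so $\cI_m^a\cF$ is a submodule of any $\cD_X$-module $\cF$.
If $\cF$ is a module or a complex on $U$, let $\cF(p)$ be $\cF$ with the action twisted by $\sigma_p$.
Multiplication by $t^p$ is then a $\cD_U$-linear map
\begin{equation}\label{eq:twist}
  t^p\colon\cF(p)\to\cF .
\end{equation}
Twisting does not change the underlying $\cO_U$-module.
It does not change characteristic varieties either, because $\sigma_p$ induces the identity on $\gr A$.

\subsection{Dimension and duality}

For a coherent module write $\dim\cF=\dim\Ch(\cF)$.
On an affine scheme this is the Gelfand--Kirillov dimension of the module of sections \cite[Corollary~1.4]{MS}, \cite[Proposition~7.9]{KL}.
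The dimension of a quasi-coherent module is the maximum of the dimensions of its coherent submodules.
The dimension of a complex is the maximum of those of its cohomology modules.
Dimension can be computed on a cover by charts.
In a short exact sequence, the dimension of the middle term is the maximum of the other two.

Let $\cR$ be the rigid dualizing complex of $\cD_X$ \cite{YZ3}.
It is a bounded complex of $\cD_X$-bimodules whose cohomology is coherent on either side.
The duality functor of \cite{KT} is
\[
  \DD\cF=\RHom_{\cD_X}(\cF,\cR)\otimes_{\cO_X}\omega_X^{\vee}[-n],
\]
where $\omega_X$ is the log canonical bundle.
It is an anti-equivalence of $\Dbcoh$ with $\DD\DD\cong\mathrm{id}$, and it commutes with restriction to open subsets.

Let $A$ be a $\kk$-algebra with a non-negative filtration such that $\gr A$ is commutative and finitely generated, and let $R_A$ be its rigid dualizing complex.
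By \cite[Theorem~8.1]{YZ2}, every finitely generated $A$-module $M\neq0$ satisfies $\min\{q:\Ext^q_A(M,R_A)\ne0\}=-\GKdim M$.
Moreover $R_A$ has the Auslander property, so that $\GKdim\Ext^q_A(M,R_A)\le-q$.
For a coherent $\cD_X$-module $\cF\neq0$ this reads as follows.
\begin{enumerate}[label=(D\arabic*)]
  \item\label{D1} The lowest nonzero cohomology of $\DD\cF$ is in degree $n-\dim\cF$.
  \item\label{D2} $\dim H^j(\DD\cF)\le n-j$ for all $j$.
\end{enumerate}

\section{Logarithmic D-modules and log strata}\label{sec:modules}

For a coherent module $\cF$ put
\[
  \delta_m(\cF)=\dim(\cF/\cI_m\cF),
\]
and for $\cG\in\Dbcoh$ put $\delta_m(\cG)=\max_j\delta_m(H^j\cG)$.
Stratumwise holonomicity means that $\delta_m\le n-m$ for all $m$.
In the next two subsections we fix $m$ and write $Z$, $\cI$, $\delta$ for $Z_m$, $\cI_m$, $\delta_m$.

\subsection{The Artin--Rees lemma}

\begin{Lem}\label{lem:AR}
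Let $\cN\subseteq\cF$ be coherent $\cD_X$-modules.
\begin{enumerate}
  \item\label{AR:i} There is a $c\ge 0$ such that $\cN\cap\cI^{a+c}\cF\subseteq\cI^a\cN$ for all $a\ge0$.
  \item\label{AR:ii} $\dim(\cF/\cI^a\cF)=\delta(\cF)$ for all $a\ge1$. In particular $\dim\cF=\delta(\cF)$ if $\cF$ is supported on $Z$.
  \item\label{AR:iii} $\delta(\cN)\le\delta(\cF)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We work on a chart, and write $N\subseteq M$ and $I$ for the sections of $\cN\subseteq\cF$ and $\cI$.

\ref{AR:i}
Filter the Rees ring $\bigoplus_aI^aA$ by order.
The associated graded ring $(\bigoplus_aI^a)\otimes_\kk\Sym\mathfrak t$ is noetherian, hence so is the Rees ring.
The submodule $\bigoplus_a(N\cap I^aM)$ of the finitely generated module $\bigoplus_aI^aM$ is therefore generated in degrees at most $c$, for some $c$.
This $c$ has the required property.

\ref{AR:ii}
Monomial generators of $I^a$ and the maps \eqref{eq:twist} exhibit $I^aM/I^{a+1}M$ as a quotient of a finite sum of twists of $M/IM$.
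This gives the first claim.
If $M$ is supported on $Z$, then some $I^a$ kills a finite set of generators, and hence kills $M$ because $I^aA=AI^a$.

\ref{AR:iii}
By \ref{AR:i}, $N/IN$ is a subquotient of $M/I^{c+1}M$. Now apply \ref{AR:ii}.
\end{proof}

\subsection{Local cohomology}

\begin{Prop}\label{prop:formula}
For every coherent $\cD_X$-module $\cF$ and every $j$ there is an isomorphism of $\cD_X$-modules
\[
  \varinjlim_a H^j\bigl(\DD(\cF/\cI^a\cF)\bigr)\cong H^j_Z(\DD\cF).
\]
\end{Prop}

\begin{proof}
Apply $R\Gamma_Z\DD$ to the sequences $0\to\cI^a\cF\to\cF\to\cF/\cI^a\cF\to0$ and take the colimit of the long exact cohomology sequences.
Since $\DD(\cF/\cI^a\cF)$ is supported on $Z$, it suffices to show that $\varinjlim_aH^j_Z(\DD(\cI^a\cF))=0$ for all $j$.

As on any ringed space \cite[\S2.6]{KS}, we have
\[
  R\Gamma_Z\RHom_{\cD_X}(\cI^a\cF,\cR)\cong\RHom_{\cD_X}(\cI^a\cF,R\Gamma_Z\cR).
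\]
The complex $R\Gamma_Z\cR$ has finitely many nonzero cohomology modules, and they are quasi-coherent and supported on $Z$.
We may treat them one at a time, and work on an affine open subset, where $\cD_X$, $\cI$, $\cF$ have sections $A$, $I$, $M$.
Call an $A$-module \emph{torsion} if each of its elements is killed by a power of $I$.
A finitely generated torsion module is killed by a single power, as $I^aA=AI^a$.
We are reduced to showing that
\begin{equation}\label{eq:vanish}
  \varinjlim_a\Ext^j_A(I^aM,T)=0\qquad\text{for all $j$ and all torsion modules $T$.}
\end{equation}

For $j=0$, the image of a map $I^aM\to T$ is killed by some $I^b$, so the map vanishes on $I^{a+b}M$.
The general case follows if $T$ has an injective resolution by torsion modules.
For this it is enough to see that the injective hull $E$ of a torsion module $T$ is torsion.
Let $e\in E$.
The module $N=Ae\cap T$ is killed by some $I^b$, so Lemma~\ref{lem:AR}\ref{AR:i} gives
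\[
  T\cap I^{b+c}Ae=N\cap I^{b+c}Ae\subseteq I^bN=0 .
\]
Since $T$ is essential in $E$, we get $I^{b+c}Ae=0$. This proves \eqref{eq:vanish}.
\end{proof}

\begin{Cor}\label{cor:depth}
Let $\cF$ be a coherent $\cD_X$-module. Then
\[
  \inf\{j:H^j_Z(\DD\cF)\ne0\}=n-\delta(\cF)
  \qquad\text{and}\qquad
  \dim R\Gamma_Z\DD\cF\le\delta(\cF).
\]
\end{Cor}

\begin{proof}
Put $d=\delta(\cF)$ and $\cF_a=\cF/\cI^a\cF$ for $a\ge1$.
Each $\cF_a$ has dimension $d$, by Lemma~\ref{lem:AR}\ref{AR:ii}.
If $d=-\infty$, then $R\Gamma_Z\DD\cF=0$ by Proposition~\ref{prop:formula}, and both claims hold.
Otherwise the cohomology of $\DD\cF_a$ begins in degree $n-d$ by \ref{D1}, and so has dimension at most $d$ by \ref{D2}.
The kernel $\cN$ of $\cF_{a+1}\to\cF_a$ has dimension at most $d$, so $H^{n-d-1}(\DD\cN)=0$.
Hence $H^{n-d}(\DD\cF_a)\to H^{n-d}(\DD\cF_{a+1})$ is injective.
Both claims now follow from Proposition~\ref{prop:formula}.
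\end{proof}

To bound $\delta(\DD\cF)$ we combine this with a Koszul complex argument.

\begin{Lem}\label{lem:koszul}
For every $\cG\in\Dbcoh$ we have $\delta(\cG)\le\dim R\Gamma_Z\cG$.
\end{Lem}

\begin{proof}
Local cohomology commutes with \'etale pullback, so we may work on a chart.
Let $t^{p_1},\dots,t^{p_l}$ generate $\cI$ there.
Put $\cG_0=\cG$, and let $\cG_i$ be the cone of
\[
  t^{p_i}\colon\cG_{i-1}(p_i)\to\cG_{i-1}.
\]
Twisting commutes with $R\Gamma_Z$ and preserves dimension, so $\dim R\Gamma_Z\cG_i\le\dim R\Gamma_Z\cG_{i-1}$.
The module $H^j\cG_{i-1}/t^{p_i}H^j\cG_{i-1}$ embeds in $H^j\cG_i$, and it has the same reduction modulo $\cI$ as $H^j\cG_{i-1}$.
So $\delta(\cG_{i-1})\le\delta(\cG_i)$ by Lemma~\ref{lem:AR}\ref{AR:iii}.
Finally $\cG_l$ is acyclic wherever some $t^{p_i}$ is invertible, so it is supported on $Z$.
Therefore
\[
  \delta(\cG)\le\delta(\cG_l)\le\dim\cG_l=\dim R\Gamma_Z\cG_l\le\dim R\Gamma_Z\cG.\qedhere
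\]
\end{proof}

\subsection{The Bernstein inequality}

We use Bernstein's inequality in its original form: a nonzero module over the $s$-th Weyl algebra has Gelfand--Kirillov dimension at least $s$ \cite{Be}.

\begin{Lem}\label{lem:bernstein}
A coherent $\cD_X$-module $\cF$ with $\dim\cF\le n-m$ is supported on $Z_m$.
\end{Lem}

\begin{proof}
Let $u$ be a point of a chart that lies in the support of $\cF$, and let $n-s$ be the rank of the log structure at $u$.
There are linearly independent $p_1,\dots,p_s\in P$ such that the monomials $x_i=t^{p_i}$ do not vanish at $u$.
Shrink the chart so that they are invertible.
Choose $\theta_i\in\mathfrak t$ with $\theta_i(p_i)=1$ and $\theta_i(p_j)=0$ for $j\ne i$.
Then the $x_i$ and the $y_i=x_i^{-1}\theta_i$ satisfy the relations of the $s$-th Weyl algebra.
The sections of $\cF$ on the chart form a nonzero module over this algebra, and Gelfand--Kirillov dimension does not increase on restriction to a subalgebra.
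Hence $s\le\dim\cF\le n-m$, which says that $u$ lies over $Z_m$.
\end{proof}

\begin{Rem}
We need nothing more, but \cite[Theorem~3.21]{KT} is finer.
It says that every irreducible component $C$ of $\Ch(\cF)$ has $\dim C|_{Z_m}\ge n-m$ for some $m$.
Its proof there uses \cite[Lemma~3.17(i)]{KT}, so we note that the statement is still true.
By Gabber's theorem \cite{Ga} (cf.\ \cite[\S2]{WZ}), on a chart the prime ideal of each component of $\Ch(\cF)$ is closed under the Poisson bracket.
In the proof above, take $u$ over the image of the generic point of $C$, so that $C$ lies over $Z_{n-s}$.
The symbols of the $x_i$ and $y_i$ define a Poisson map to the symplectic space $\mathbb A^{2s}$.
The closure of the image of a component lying over $C$ is then involutive, so $\dim C\ge s$.
\end{Rem}

\section{Duality and log perversity}\label{sec:perverse}

In our indexing, the heart of the t-structure of \cite[Section~4]{KT} is described as follows.
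We use only the two conditions, and not the fact that they come from a t-structure.

\begin{Def}
A complex $\cG\in\Dbcoh$ is \emph{log perverse} if for all $m\in\mathbb Z$
\begin{enumerate}[label=(P\arabic*)]
  \item\label{P1} $\supp H^m(\cG)\subseteq Z_m$, and
  \item\label{P2} $H^j_{Z_m}(\cG)=0$ for $j<m$.
\end{enumerate}
\end{Def}

We first check the example from the introduction, independently of Section~\ref{sec:modules}.

\begin{Ex}\label{ex:counter}
Let $X=\mathbb A^1$ with log structure at the origin.
Then $n=1$, $Z_0=X$ and $Z_1=\{0\}$.
The ring $A=\Gamma(X,\cD_X)$ is generated by $x$ and $\theta=x\frac{\partial}{\partial x}$.
It is a domain, $xA$ is a two-sided ideal, and $\gr A=\kk[x,\xi]$.
Consider
\[
  \cF_Q=\cD_X/\cD_XQ,\qquad Q=1\pm x(\theta+c),\quad c\in\kk .
\]
Its characteristic variety is $\{x\xi=0\}$, which contains the fiber over the origin.
So $\cF_Q$ is not holonomic.

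On the other hand, $x$ acts bijectively on $A/AQ$.
It is surjective because $A=xA+AQ$.
For injectivity, suppose $xa=bQ$.
Reducing modulo $xA$ shows that $b=xb'$ for some $b'$, and then $a=b'Q$.
Thus $R\Gamma_{Z_1}\cF_Q=0$, and $\cF_Q$ is log perverse.

Now take $Q=1-x\theta$, the operator that annihilates $e^{-1/x}$.
The resolution $A\xrightarrow{\cdot Q}A$ gives $R\Hom_A(A/AQ,A)[1]=A/QA$.
By \cite{Ch}, the dualizing complex is $A[2]$ with one action twisted by a translation of $\theta$.
So $\DD\cF_Q$ is obtained from $A/QA$ through an anti-automorphism $x\mapsto x$, $\theta\mapsto-\theta-c$, for some constant $c$.
That is,
\[
  \DD\cF_Q\cong\cF_{Q'},\qquad Q'=1+x(\theta+c+1).
\]
Hence the module $\cF_Q$ has a log perverse dual, and the log perverse object $\cF_Q$ has a module as its dual.
As $\cF_Q$ is not holonomic, this contradicts both ``if'' directions of \cite[Theorem~4.6]{KT}.

The step that fails is the equality $\gr(\cI\cF)=\cI\gr\cF$ in the proof of \cite[Lemma~3.17(i)]{KT}.
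Here $x\cF_Q=\cF_Q$, but $x\gr\cF_Q\neq\gr\cF_Q$.
\end{Ex}

\begin{Thm}\label{thm:main}
Let $\cF$ be a coherent $\cD_X$-module and let $\cG\in\Dbcoh$ be log perverse.
\begin{enumerate}
  \item\label{main:i} $\cF$ is stratumwise holonomic if and only if $\DD\cF$ is log perverse.
  \item\label{main:ii} $\cG$ is stratumwise holonomic if and only if $\DD\cG$ is concentrated in degree $0$.
\end{enumerate}
In particular, $\DD\cF$ is log perverse if $\cF$ is holonomic, and $\DD\cG$ is a module if $\cG$ is holonomic.
\end{Thm}

\begin{proof}
\ref{main:i}
By \ref{D2} and Lemma~\ref{lem:bernstein}, the dual of any coherent module satisfies \ref{P1}.
By Corollary~\ref{cor:depth}, $\DD\cF$ satisfies \ref{P2} if and only if $n-\delta_m(\cF)\ge m$ for all $m$.
This is condition \eqref{eq:shol}.

\ref{main:ii}
Put $\mathcal E=\DD\cG$, so that $\cG\cong\DD\mathcal E$.
If $\mathcal E$ is a module, then it is stratumwise holonomic by \ref{main:i}.
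Lemma~\ref{lem:koszul} and Corollary~\ref{cor:depth} give
\[
  \delta_m(\cG)\le\dim R\Gamma_{Z_m}\DD\mathcal E\le\delta_m(\mathcal E)\le n-m,
\]
so $\cG$ is stratumwise holonomic.

Conversely, let $\cG$ be stratumwise holonomic.
By \ref{P1} and Lemma~\ref{lem:AR}\ref{AR:ii} we have $\dim H^m\cG=\delta_m(H^m\cG)\le n-m$.
By \ref{D1}, the dual of $(H^m\cG)[-m]$ lies in non-negative degrees.
As $\mathcal E$ is an iterated extension of these duals, it lies in non-negative degrees too.

It remains to show that $\tau_{>0}\mathcal E=0$.
The complex $\DD\tau_{>0}\mathcal E$ is an iterated extension of the complexes $\cN[i-m]$, where $i>0$ and $\cN=H^m(\DD H^i\mathcal E)$.
Each such $\cN$ is supported on $Z_m$, as we saw in \ref{main:i}, and is placed in degree $m-i<m$.
By \ref{P2},
\[
  \Hom(\cN[i-m],\cG)=\Hom(\cN[i-m],R\Gamma_{Z_m}\cG)=0 .
\]
Hence $\Hom(\mathcal E,\tau_{>0}\mathcal E)\cong\Hom(\DD\tau_{>0}\mathcal E,\cG)=0$.
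The truncation map $\mathcal E\to\tau_{>0}\mathcal E$ is therefore zero, and so $\tau_{>0}\mathcal E=0$.

The last assertion holds because \eqref{eq:hol} implies \eqref{eq:shol}.
\end{proof}

\end{document}
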